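# Fair and Efficient Allocation Below Incentive Ratio Two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the division of resources among agents who may misreport their preferences. The competitive equilibrium from equal incomes is envy-free and Pareto efficient, and an agent who lies to it can at most double his utility. We ask whether any fair and efficient mechanism improves on this factor of 2, and show that the answer depends on the preferences. When resources may be complements, it is no: every efficient and proportional mechanism for $n$ agents, even a randomized one, lets some agent gain a factor of $2-2/n$. For additive valuations, including cake cutting, it is yes: we construct a randomized mechanism whose every outcome is envy-free and Pareto efficient, and whose incentive ratio is at most $2-10^{-72}$ for any number of agents. For additive valuations we also prove a lower bound of $3/2$, and show that no symmetric deterministic mechanism gets below 2.

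## 1 Introduction

How should divisible resources be shared among agents whose preferences are known only to themselves? The resources may be processors, bandwidth, land or time. One would like the allocation to be efficient and fair, and one would like the agents to have no reason to lie. For Leontief utilities all three goals are met by Dominant Resource Fairness [9]. For additive utilities they conflict, already with two agents [10]. If efficiency and fairness are kept, the question becomes how much a lie can be worth.

The standard measure is the *incentive ratio* of Chen, Deng and Zhang [5]: the largest factor by which one agent can raise his utility by misreporting. The standard mechanism gives every agent the same budget and outputs a Fisher market equilibrium, or equivalently maximizes Nash welfare. Its incentive ratio is 2 for Leontief, linear and gross substitutes utilities [5, 4, 3]. Bei, Tao, Wu and Yang [2] proved the same for cake cutting. The factor 2 also holds for Nash bargaining in matching markets [12], and Aziz, Lederer and Vollen [1] recently proved it for all concave utilities.

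The known ways of getting below 2 all give something up. Equal division is truthful but inefficient. The Partial Allocation mechanism [6], and its interpolation with the market [2], discard a constant fraction of the resources. An envy-free mechanism with ratio $4/3$ is known for two agents [2]. The goal of reducing manipulation while keeping both envy-freeness and efficiency goes back at least to Zivan et al. [14], but to our knowledge no bound below 2 was known for an arbitrary number of agents. Nor was it known that 2 is necessary. The lower bounds in [2] concern mechanisms that approximate the Nash allocation or assign connected pieces, and those in [1] concern three classes of rules for public goods. This paper asks whether the market is the least manipulable among fair and efficient mechanisms.

Our first contribution is to show that it is, once complements are allowed. Suppose that each agent can run his tasks in either of two configurations. Then every efficient and proportional mechanism has incentive ratio at least $2-2/n$ (Theorem 1). The optimal ratio thus jumps from 1 to 2 when a second configuration is added to the Leontief model.

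Our main technical result is that for additive valuations the market is *not* optimal (Theorem 2). We give a randomized mechanism, all of whose outcomes are envy-free and efficient, with incentive ratio at most $2-10^{-72}$. We have not optimized the constant. The point is that it does not depend on the number of agents or goods.

Every outcome of the mechanism is a Fisher market equilibrium with unequal budgets. Efficiency is then automatic, and the prices certify envy-freeness. We first show that there is essentially one way to gain a factor close to 2, the one in the tight examples of [4, 2]. The liar must hold a bundle that nobody else wants. He understates its value, keeps it almost for free, and spends his budget elsewhere.

The natural remedy is to give such agents extra money when they tell the truth. This fails if many of them compete for the same few goods, since the money only raises prices. High prices would hurt the liar too, but he can cancel them: he claims to want his competitors' bundles, and envy-freeness then seems to forbid giving them extra money. Our answer is to compensate him in kind, out of the bundles of twenty of these competitors. The others keep their extra money, prices stay high, and the compensation is worth little to a liar.

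The paper is organized as follows. Section 2 sets up the model and the facts we need about markets. Section 3 proves the lower bounds. Section 4 constructs three envy-free markets with unequal budgets, and Section 5 shows that a lottery over them and the usual market has incentive ratio below 2.

## 2 The Model

### 2.1 Some Notation

- The agents are $N=\{1,\dots,n\}$, with $n\ge2$.
- A *piece* is a finite union of intervals in $[0,1]$. Finite sets of points are ignored.
- A *density* is a piecewise constant function on $[0,1]$. We write $f(S)=\int_S f$ and $f^+=\max(f,0)$. Inequalities between densities are pointwise.

### 2.2 Basic Setup

In the *goods model* there is one unit of each of $m$ divisible goods. Utility functions are continuous, non-decreasing, concave, homogeneous of degree one and not identically zero. We call such functions *homothetic*, and the linear ones *additive*.

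In the *cake model* agent $i$ has a nonzero density $v_i\ge0$. An allocation is a partition of $[0,1]$ into pieces $Y_1,\dots,Y_n$, and the utility of $i$ is $v_i(Y_i)$. The additive goods model is the special case in which all densities, true and reported, are constant on $m$ fixed intervals. We prove lower bounds in the goods model and the upper bound in the cake model.

**Definition 1.** An allocation is *efficient* if no other allocation is at least as good for every agent and better for one. It is *envy-free* if no agent prefers another's bundle to his own. It is *proportional* if every agent likes his bundle at least as much as a $1/n$ share of every good.

A *mechanism* maps each reported profile to a distribution over allocations. We say that it has one of these properties if *every* allocation it may output has that property for the reported profile.

**Definition 2.** The *incentive ratio* of a mechanism is the supremum, over profiles, agents and misreports, of the agent's expected true utility after the misreport divided by his expected utility when he is truthful.

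### 2.3 Market States

The following definition describes Fisher equilibria in the cake model.

**Definition 3.** A *state* $(\lambda,Y)$ consists of weights $\lambda_k>0$ and an allocation $Y$ such that the *price* $q=\max_k\lambda_kv_k$ equals $\lambda_kv_k$ on $Y_k$, for every $k$. We call $\lambda_kv_k$ the *bid* of $k$, and $b_k=q(Y_k)=\lambda_kv_k(Y_k)$ his *budget*.

For every vector of positive budgets there is a state with those budgets, and its weights are unique (Eisenberg and Gale [8]).

For each profile fix a state in which all budgets are 1, and call it $M_0$. We rescale the valuations so that its weights are 1, and denote its allocation by $X$ and its price by $p$. Thus
$$v_k\le p,\qquad v_k=p\text{ on }X_k,\qquad p(X_k)=1 .$$

**Lemma 1.** Every state is efficient. Agent $k$ does not envy agent $l$ if $\lambda_kv_k(Y_l)\le b_k$, and in particular if $b_l\le b_k$.

*Proof.* The allocation maximizes $\sum_k\lambda_kv_k(Y_k)$, and the weights are positive. For the second claim, $b_k=\lambda_kv_k(Y_k)$ and $\lambda_kv_k(Y_l)\le q(Y_l)=b_l$. ∎

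Our main tool is a quantitative version of the well-known monotonicity of linear markets (see e.g. [11]).

**Lemma 2.** Let $(\lambda,Y)$ be a state with price $q$, let $K\subseteq N$, and let a piece $C$ be partitioned into $W_0$ and $(W_k)_{k\in K}$. Let $\pi\ge0$ be a density and let $\omega_k>0$ satisfy $\omega_kv_k\le\pi$ on $C$, with equality on $W_k$, for all $k\in K$. Then
$$(\pi-q)^+(C)\le \pi(W_0)+\sum_{k\in K:\ \lambda_k<\omega_k}\big(\pi(W_k)-q(Y_k\cap C)\big).$$

*Proof.* Let $T$ be the part of $C$ where $\pi>q$, and let $S=\{k\in K:\lambda_k<\omega_k\}$. On $T\cap W_k$ we have $\omega_kv_k>q\ge\lambda_kv_k$, so this set is empty unless $k\in S$. Hence $\pi(T)\le\pi(W_0)+\sum_{k\in S}\pi(W_k)$.

If $k\in S$, then at every point of $Y_k\cap C$ with $q>0$ we have $\pi\ge\omega_kv_k>\lambda_kv_k=q$. Hence $q(T)\ge\sum_{k\in S}q(Y_k\cap C)$. Subtracting proves the claim. ∎

**Corollary 1.** If all budgets of a state lie in $[\alpha,\beta]$, where $\alpha>0$, then $\alpha p\le q\le\beta p$ and all weights lie in $[\alpha,\beta]$.

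*Proof.* Apply Lemma 2 with $C=[0,1]$, $K=N$, $W_k=X_k$, $\omega_k=\alpha$ and $\pi=\alpha p$. No term on the right is positive, so $q\ge\alpha p$. Next apply it to the state with allocation $X$ and all weights $\beta$, taking $(\omega,W)=(\lambda,Y)$ and $\pi=q$. This gives $q\le\beta p$.

Finally, $\lambda_k=\lambda_kv_k(X_k)\le q(X_k)\le\beta$ and $b_k\le\lambda_kp(Y_k)\le\lambda_kb_k/\alpha$. ∎

We will let budgets depend on the state itself. Write $r_k=p(Y_k\cap X_k)$, so that $q(Y_k\cap X_k)=\lambda_kr_k$.

**Lemma 3.** Let $\varphi_1,\dots,\varphi_n$ be continuous functions with values in $[0.9,1.5]$. There is a state in which $b_k=\varphi_k(\lambda_k,r_k)$ for all $k$.

*Proof.* Cut the cake into finitely many intervals that refine $X$ and on which all valuations are constant. Describe an allocation by the fraction of each interval that each agent receives.

For $b\in[0.9,1.5]^n$ let $\mathcal E(b)$ be the set of states with budgets $b$. It is nonempty. It is convex, since the weights are unique and the remaining conditions are linear. The correspondence $\mathcal E$ has a closed graph, and by Corollary 1 its values lie in a fixed compact convex set. Now apply Kakutani's theorem to $(b,s)\mapsto\{\varphi(s)\}\times\mathcal E(b)$. ∎

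## 3 Lower Bounds

### 3.1 Complementary Utilities

Consider agents with two kinds of tasks. One kind uses a single resource, and the other uses all the remaining resources in equal amounts.

**Theorem 1.** Let $m=n\ge3$. Every efficient and proportional mechanism for homothetic utilities has incentive ratio at least $2-2/n$. This holds already for utilities of the form $a\,x_i+c\min_{j\ne i}x_j$ with $a,c>0$.

*Proof.* Fix $0<c<n-2$ and let $u_i(x)=x_i+c\min_{j\ne i}x_j$. Since $u_i(x)\le\sum_jx_j$, the total utility is at most $n$. So some agent, say agent 1, has expected utility at most 1 when all are truthful.

Let him report $\varepsilon x_1+c\min_{j\ne1}x_j$. Consider any allocation $(x^1,\dots,x^n)$ that is efficient and proportional for the reported profile, and put $z_k=\min_{j\ne k}x^k_j$.

We claim that $z_k=0$ for some $k\ge2$. Otherwise, let every agent $k\ge2$ give up a small amount $t$ of every good other than $k$. For each $j\ge2$ this frees $(n-2)t$ of good $j$, which we hand to agent $j$. Every agent $j\ge2$ gains $(n-2-c)t>0$, contradicting efficiency.

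For this $k$, proportionality gives $x^k_k\ge(1+c)/n$. For agent 1 it gives $z_1\ge1/n-\varepsilon/c$. Every agent $j\ne k$ holds at least $z_j$ of good $k$, so
$$\sum_{j\ge2}z_j\le1-x^k_k-z_1\le\frac{n-2-c}{n}+\frac\varepsilon c .$$

An agent $j\ge2$ has no use for more than $z_j$ of good 1, while agent 1 reports a positive value for it. By efficiency, $x^1_1=1-\sum_{j\ge2}z_j$. The true utility of agent 1 is therefore at least
$$1-\frac{n-2-c}{n}-\frac{\varepsilon}{c}+\frac cn-\varepsilon .$$
Letting $\varepsilon\to0$ and $c\to n-2$ gives $2-2/n$. ∎

For homothetic utilities, the allocation maximizing Nash welfare is a market equilibrium from equal incomes [7]. It is therefore efficient, envy-free and proportional [13]. Aziz, Lederer and Vollen [1] prove that maximizing Nash welfare over a simplex has incentive ratio at most 2 for nonzero, nonnegative concave utilities. This covers our setting, since an allocation is a convex combination of assignments of whole goods. We obtain:

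**Corollary 2.** For homothetic utilities and arbitrarily many agents, the optimal incentive ratio of an efficient and proportional mechanism is exactly 2. The same holds if envy-freeness is also required.

### 3.2 Additive Utilities

Call a deterministic mechanism *symmetric* if two agents receive equal utilities whenever they are exchanged by a relabeling of agents and goods that preserves the reported profile.

**Proposition 1.** In the additive goods model with $n+1$ goods:

1. Every efficient and envy-free mechanism has incentive ratio at least $\frac32-\frac1{2n}$.
2. Every symmetric, deterministic, efficient and proportional mechanism has incentive ratio at least $2-\frac2{n+1}$.

*Proof.* The goods are $g_0,\dots,g_n$. Agent $i$ values $g_0$ at $a$, $g_i$ at 1, and the rest at 0. Some agent, say agent 1, has expected utility at most $1+a/n$. Let him report $a$ for $g_0$, $\varepsilon$ for $g_1$, and $1-\varepsilon$ for every other good.

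In an efficient allocation all goods are given out, agent 1 gets all of $g_1$, and $g_j$ is held only by agents 1 and $j$. Moreover, if agent 1 holds some of $g_j$ with $j\ge2$, then $j$ holds none of $g_0$. Otherwise they could swap parts that $j$ values equally, and agent 1 would gain. Let $a_k$ be the value of the share of $g_0$ held by $k$.

(1) Take $a=n$. Suppose that agent 1 holds some of $g_j$ with $j\ge2$. Then $j$ has utility below 1, and envy-freeness gives $a_k<1$ for all $k$. This contradicts $\sum_ka_k=n$.

So each $j\ge2$ holds all of $g_j$, and envy-freeness for agent 1 gives $\varepsilon+a_1\ge1-\varepsilon+a_j$. Summing over $j$ yields $a_1\ge2-1/n-2\varepsilon$. His true utility is thus at least $3-1/n-2\varepsilon$, against at most 2 when truthful.

(2) Take $a=1$. If agent 1 holds some of $g_j$ with $j\ge2$, then by symmetry every $k\ge2$ has utility below 1. Each such $k$ then misses part of $g_k$ and so holds none of $g_0$, which gives $a_1=1$. Otherwise, proportionality gives $a_1\ge1-2\varepsilon$. In both cases his true utility is at least $2-2\varepsilon$, against at most $1+1/n$ when truthful. ∎

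The second instance shows the obstacle that we face. To deny the liar $g_0$ without making him envious, a mechanism must give him parts of a few of the goods $g_j$ and leave the other agents untouched.

## 4 Fair Allocations from Unequal Budgets

From here on we work in the cake model, with the constants
$$h=10^{-5},\qquad H=1+h,\qquad \eta=h^3 .$$
We define three states $M_1,M_2,M_3$ for each profile. All their budgets lie in $[0.9,1.5]$, and they exist by Lemma 3. Whenever there is a choice, we fix it arbitrarily as a function of the profile.

### 4.1 Private and Sheltered Agents

Let $s_j=\max_{k\ne j}v_k$. The subsets of $X_j$ defined in this section include only points where $p>0$.

**Definition 4.** Let $\Pi_j$ be the part of $X_j$ where $s_j\le p/10$. Agent $j$ is *private* if $p(\Pi_j)\ge1-\eta$. He is *sheltered* if the part of $X_j$ where $s_j\le0.99p$ has $p$-measure at least $0.01$.

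A private agent is sheltered. In any state with weights in $[0.9,1.5]$ we have $\Pi_j\subseteq Y_j$, since rival bids on $\Pi_j$ are at most $0.15p$.

> **Market $M_1$.** A private agent $j$ has budget $b_j=\max\{1,\min\{3/2,\ \lambda_jp(\Pi_j)+\eta\}\}$. All other budgets are 1.

> **Market $M_2$.** Sheltered agents have budget $H$. All other budgets are 1.

**Lemma 4.** In $M_1$, a private agent $j$ spends at most $\eta$ outside $\Pi_j$, and exactly $\eta$ if $b_j<3/2$. Both $M_1$ and $M_2$ are envy-free.

*Proof.* In $M_1$ the weights lie in $[1,3/2]$, and a private agent $j$ spends $b_j-\lambda_jp(\Pi_j)$ outside $\Pi_j$. Since $\lambda_jp(\Pi_j)+\eta\ge1$, his budget is $\min\{3/2,\lambda_jp(\Pi_j)+\eta\}$. This gives the first claim.

In both markets all budgets are at least 1, so nobody envies an agent with budget 1. For a private $j$ in $M_1$ and any $k\ne j$, we have $\lambda_kv_k(Y_j)\le0.15+\eta<1$.

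In $M_2$ the weights lie in $[1,H]$. A sheltered $j$ keeps the part of $X_j$ where $s_j\le0.99p$, and there the price exceeds every rival bid by at least $(1-0.99H)p$. Hence $\lambda_kv_k(Y_j)\le H-0.01(1-0.99H)<1$. ∎

### 4.2 Watched Agents

We now treat agents whose bundles interest only one rival.

**Definition 5.** For $i\ne j$, let $D^i_j$ be the part of $X_j$ where $v_k\le p/5$ for all $k\notin\{i,j\}$. Let $E_i=\{j\ne i:p(D^i_j)\ge1-2\eta\}$. Agent $i$ *watches* $j$ if $j\in E_i$ and $j$ is not sheltered.

If $i$ watches $j$, then $v_i>0.99p$ on a part of $D^i_j$ of $p$-measure at least $0.98$. Consequently $j\notin E_{i'}$ for all $i'\ne i$, and no other agent watches $j$.

The next definition records evidence that prices will be high if the agents of $E_i$ get a little extra money, whatever agent $i$ does.

**Definition 6.** A *certificate* for $i$ consists of:

- a set $J\subseteq E_i$, and pieces $D_j\subseteq D^i_j$ with $p(D_j)\ge1-2\eta$ for $j\in J$;
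- weights $\omega_k\in(0,H-\eta]$ for $k\ne i$;
- a partition $(W_k)_{k\in N}$ of $C=[0,1]\setminus\bigcup_{j\in J}D_j$.

With $\pi=\max_{k\ne i}\omega_kv_k$, it must satisfy:

1. $\pi=\omega_kv_k$ on $W_k$ for every $k\ne i$;
2. $\pi(W_k)\le\eta$ for $k\in J\cup\{i\}$;
3. $\pi(W_k)\le0.7$ for all other $k$.

An agent $j\in J$ is *safe* in the certificate if $i$ watches $j$ and $\omega_j\ge1+h/2$.

**Lemma 5.** An agent who is safe in some certificate watches nobody.

*Proof.* Let $j$ be safe in a certificate for $i$, and suppose that $j$ watches $k$. Take $G\subseteq D^j_k$ with $p(G)\ge0.98$ on which $v_j>0.99p$. Since $k\notin E_i$, we have $G\subseteq C$.

On $G$ we have $\pi>0.99p$, whereas $\omega_lv_l\le Hp/5$ for $l\notin\{i,j,k\}$. So $G\subseteq W_i\cup W_j\cup W_k$. This gives $0.97\le\pi(G)\le0.7+2\eta$, a contradiction. ∎

Call $i$ *served* if he has a certificate with at least 20 safe agents. For each served $i$, fix one such certificate and 20 of its safe agents, and call them the *donors* of $i$. A donor has only one watcher, and by Lemma 5 he is not himself served.

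> **Market $M_3$.** A donor $j$ has budget
> $$b_j=\max\{0.9,\ \min\{1,(1-h/8)\lambda_j\}\}.$$
> Any other agent $k$ has budget $b_k=\max\{1,\alpha_k,\beta_k\}$, where
>
> - $\alpha_k=\min\{H,\lambda_kr_k+\eta\}$ if $k\in E_i$ for some served $i$, and $\alpha_k=1$ otherwise;
> - $\beta_k=\min\{H,1.01\lambda_k\}$ if $k$ is served, and $\beta_k=1$ otherwise.

By Corollary 1, the weights of $M_3$ lie in $[0.9,H]$ and its price satisfies $q\ge0.9p$.

**Lemma 6.** The following hold in $M_3$.

1. $D^i_j\subseteq Y_i\cup Y_j$ for all $i\ne j$.
2. If $i$ is served and $b_i>1$, then $p(Y_i\cap D^i_j)\ge h/10$ for each donor $j$ of $i$.
3. If $i$ is served, then *every* certificate for $i$ satisfies $(\pi-q)^+(C)\le21\eta$.

*Proof.* (1) Other agents bid at most $Hp/5<0.9p$ on $D^i_j$.

(2) Since $\alpha_i>1$ or $\beta_i>1$, we have $\lambda_i>0.99$.

If $b_j>0.9$, then $b_j\le(1-h/8)\lambda_j$, so $v_j(Y_j)\le1-h/8$. As $v_j=p$ on $D^i_j$, part (1) shows that $i$ holds a part of it of $p$-measure at least $h/8-2\eta\ge h/10$.

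If $b_j=0.9$, then $\lambda_j<0.91$. Agent $i$ then outbids $j$ wherever $v_i>0.99p$, which covers a part of $D^i_j$ of $p$-measure at least $0.98$.

(3) Apply Lemma 2 with $K=N\setminus\{i\}$ and $W_0=W_i$. Consider the term of an agent $k$ with $\lambda_k<\omega_k$. By (1), $k$ holds no part of $D_j$ for $j\in J\setminus\{k\}$.

- If $k\notin J$, then $q(Y_k\cap C)=b_k\ge0.9$, and the term is negative.
- If $k\in J$ is not a donor, then $q(Y_k\cap C)\ge b_k-\lambda_kr_k$. Either $b_k=H\ge\lambda_k+\eta$, or $b_k\ge\alpha_k=\lambda_kr_k+\eta$. In both cases $q(Y_k\cap C)\ge\eta$, and the term is not positive.
- If $k\in J$ is a donor, he is a donor of $i$. There are at most 20 such terms, each at most $\eta$.

Adding $\pi(W_i)\le\eta$ gives the bound. ∎

### 4.3 Envy-Freeness

We first show that extra money is not spent on anything that third parties want.

**Lemma 7.** In $M_3$, let $k\ne l$, let $0<\omega\le H$, and put $f=\min(\omega v_l,q)$. Then $f(Y_k)\le1$, except possibly when $l$ is served, $k$ is not served, $k\in E_l$ and $b_k>1$.

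*Proof.* The claim is clear if $b_k\le1$, so assume $b_k>1$.

Suppose that $k$ is served. He has at least 19 donors $j\ne l$. On each $Y_k\cap D^k_j$ we have $q-f\ge(0.9-H/5)p\ge0.69p$. By Lemma 6(2),
$$f(Y_k)\le H-19\cdot0.69\cdot h/10<1.$$

Suppose that $k$ is not served. Then $b_k=\alpha_k$, so $q(Y_k\setminus X_k)\le\eta$. Also $k\in E_i$ for some served $i$, and outside the exceptional case $i\ne l$. Then $f\le Hp/5$ on $D^i_k$, so $f(Y_k)\le H/5+2\eta H+\eta<1$. ∎

**Proposition 2.** The state $M_3$ is envy-free.

*Proof.* First let $b_l\ge1$. By Lemma 7 with $\omega=\lambda_l$, agent $l$ does not envy $k$ outside the exceptional case. In that case $b_k=\alpha_k$, so $q(Y_k\setminus X_k)\le\eta$ and
$$\lambda_lv_l(Y_k)\le\min\{H,\lambda_l+\eta\}\le\beta_l\le b_l .$$

It remains to consider a donor $j$ with $b_j<1$. Then $(1-h/8)\lambda_j\le b_j<1$, so
$$v_j(Y_j)\ge1-h/8\qquad\text{and}\qquad\lambda_j\le1+h/7 .$$

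Take the fixed certificate of his watcher, in which $\omega_j\ge1+h/2$. We have $\omega_jv_j\le\pi$ on $C$, and $\omega_jv_j\le Hp/5\le q$ on $D_{j'}$ for $j'\in J\setminus\{j\}$. Lemma 6(3) therefore gives
$$(\omega_jv_j-q)^+\big([0,1]\setminus D_j\big)\le21\eta. \tag{1}$$

On $Y_j$ we have $\omega_jv_j-q=(\omega_j-\lambda_j)v_j\ge(h/3)v_j$. So (1) implies $v_j(Y_j\setminus D_j)\le63h^2$. Since $v_j(D_j)\le1$, it follows that $v_j(D_j\setminus Y_j)\le h/8+63h^2$.

Now let $k\ne j$. As $j$ is not served, Lemma 7 and (1) give $\omega_jv_j(Y_k\setminus D_j)\le1+21\eta$. Altogether,
$$v_j(Y_k)\le\frac{1+21\eta}{1+h/2}+\frac h8+63h^2<1-\frac h8\le v_j(Y_j).\qquad∎$$

## 5 The Gain from Misreporting

Fix a true profile and a misreport by agent 1. The symbols $v_k,X,p,s_1,\Pi_j$ refer to the true profile, and $v'_k,X',p'$ to the reported one. Each profile is rescaled as in Section 2.3, so for $k\ne1$ we have $v'_k=\rho_kv_k$ for some $\rho_k>0$.

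Let $t_a$ be the utility of agent 1 in $M_a$ when he is truthful, and $t'_a$ his true utility in $M_a$ when he misreports. Thus $t_0=1$. Put
$$\delta=2-t'_0=2-v_1(X'_1).$$

### 5.1 Nearly Optimal Lies

The next lemma refines the proofs of the factor 2 in [12, 1] by keeping track of the slack.

**Lemma 8.** We have
$$\delta\ge(p-v_1)(X'_1)+p'(X_1)+\sum_{k\ne1}\frac{(\rho_k-1)^2}{\rho_k}.$$
In particular $\delta\ge0$. Moreover, $t_a\le3$ and $t'_a\le3$ for all $a$.

*Proof.* For $k\ne1$ we have $p(X'_k)\ge v_k(X'_k)=1/\rho_k$ and $p'(X_k)\ge v'_k(X_k)=\rho_k$. Both $p$ and $p'$ have total measure $n$. Hence
$$2n\ge p(X'_1)+p'(X_1)+\sum_{k\ne1}(\rho_k+1/\rho_k),$$
which rearranges to the first claim.

Apply Lemma 2 to $M_0$ for the reported profile, with $C=[0,1]$, $K=N\setminus\{1\}$, $\pi=p$, $\omega_k=1/\rho_k$, $W_k=X_k$ and $W_0=X_1$. It gives $(p-p')^+([0,1])\le1$.

In each market for the reported profile, $q\ge0.9p'$ and $b_1\le1.5$. So
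$$t'_a\le p(Y_1)\le1+p'(Y_1)\le1+1.5/0.9<3.$$
The bound on $t_a$ is the special case of a truthful report. ∎

In the rest of this subsection and in the next, we assume $\delta\le10^{-48}$ and write $\xi=10^{-23}$. Lemma 8 then gives $|\rho_k-1|\le2\sqrt\delta\le\xi/5$ for all $k\ne1$.

**Lemma 9.**

1. We have $s_1(X_1)\le2\delta$ and $p(\Pi_1)\ge1-\xi$. So agent 1 is private in the true profile, and $t_a\ge1-\xi$ for all $a$.
2. Agent 1 is not sheltered in the reported profile, and $t'_1,t'_2\le2+\xi$.

*Proof.* (1) Since $s_1\le2p'$, Lemma 8 gives $s_1(X_1)\le2\delta$. Hence $p(X_1\setminus\Pi_1)\le20\delta\le\xi$. Agent 1 keeps $\Pi_1$ in every market for the true profile.

(2) Let $s'_1=\max_{k\ne1}v'_k$. Outside $X_1$ we have $v_1\le p=s_1\le(1+\xi/4)s'_1$. So every piece $S$ satisfies
$$v_1(S)\le1+(1+\xi/4)\,s'_1(S). \tag{2}$$
If agent 1 were sheltered in the reported profile, then $s'_1(X'_1)\le1-10^{-4}$, and (2) would contradict $v_1(X'_1)=2-\delta$.

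He therefore has budget 1 in $M_1$ and $M_2$ for the reported profile. In both markets $q\ge p'\ge s'_1$, and (2) gives the bound. ∎

### 5.2 The Congested Case

If $t_1>1+\eta/2$, then $M_1$ rewards agent 1 for telling the truth. Otherwise, the goods he wants must have become expensive in $M_1$. We turn this into a certificate.

Let $(\mu,Z)$ be the state $M_1$ for the *true* profile.

**Lemma 10.** Suppose that $t_1\le1+\eta/2$. Then agent 1 has a certificate in the *reported* profile such that
$$v_1\le\frac{\pi}{H-3\eta}\ \text{ outside }Z_1,\qquad v_1\le p'/9\ \text{ on }D_j\text{ for all }j\in J. \tag{3}$$

*Proof.* Suppose that agent 1 had budget below $3/2$ in $(\mu,Z)$. By Lemma 4 he would spend $\eta$ outside $\Pi_1$, giving $t_1\ge1-\xi+2\eta/3>1+\eta/2$. So his budget is $3/2$, and $\mu_1\ge\frac{3/2}{1+\eta/2}$.

Let $c=H-2\eta$, and let $J$ be the set of agents $j\ne1$ who are private in the true profile. Define
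$$D_j=\Pi_j\cap X'_j,\qquad \omega_k=\frac{2c}{3}\cdot\frac{\mu_k}{\rho_k},\qquad W_k=Z_k\cap C .$$
Then $\omega_k\le c/(1-\xi/5)\le H-\eta$, and $\pi=\frac{2c}3\max_{k\ne1}\mu_kv_k$.

*The pieces $D_j$.* Let $j\in J$. On $\Pi_j$, every $k\notin\{1,j\}$ has $v'_k\le v'_j/9$. Hence $\Pi_j\subseteq X'_j\cup X'_1$, and $D_j\subseteq D^1_j$ in the reported profile.

On $\Pi_j$ we also have $p-v_1\ge0.9p$, so Lemma 8 gives $p(\Pi_j\cap X'_1)\le2\delta$. Therefore
$$p'(D_j)\ge\rho_j(1-\eta-2\delta)\ge1-2\eta,$$
and $j\in E_1$ in the reported profile. Finally, $v_1\le p/10\le p'/9$ on $D_j$.

*The conditions of Definition 6.* Condition 1 holds because $(\mu,Z)$ is a state. An agent $k\notin J\cup\{1\}$ has budget 1 in this state, so $\pi(W_k)\le2c/3<0.7$.

For $j\in J$ we have $W_j\subseteq(Z_j\setminus\Pi_j)\cup(\Pi_j\cap X'_1)$. Lemma 4 then gives $\pi(W_j)\le\frac{2c}3(\eta+3\delta)\le\eta$.

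For agent 1, we have $\pi\le cs_1$ on $\Pi_1$ and $\pi\le cv_1$ on $Z_1\setminus\Pi_1$. Lemma 9 then gives $\pi(W_1)\le c(2\delta+\eta/2+\xi)\le\eta$.

*The bound outside $Z_1$.* There agent 1 bids no more than the holder, so
$$\pi\ge\frac{2c}3\mu_1v_1\ge\frac{c}{1+\eta/2}\,v_1\ge(H-3\eta)v_1.\qquad∎$$

We now show that the lie is penalized in one of the other two markets. Which one depends on how many safe agents this certificate has.

**Lemma 11.** If the certificate of Lemma 10 has fewer than 20 safe agents, then $t'_2\le2-h/3$.

*Proof.* Let $(\lambda,Y)$ be $M_2$ for the reported profile, with price $q\ge p'$. Its weights lie in $[1,H]$, so $D_j\subseteq Y_1\cup Y_j$ for $j\in J$.

Apply Lemma 2 with $K=N\setminus\{1\}$, $W_0=W_1$, weights $\omega_k/(1+h/2)$ and density $\tilde\pi=\pi/(1+h/2)$. An agent $k$ contributes a term only if $\lambda_k<\omega_k/(1+h/2)$, which implies $\omega_k>1+h/2$.

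- If $k\notin J$, then $q(Y_k\cap C)\ge1$, and the term is negative.
- If $k\in J$ is sheltered in the reported profile, then $q(Y_k\cap C)\ge H-\lambda_k\ge\eta$, and the term is not positive.
- Otherwise $k$ is safe. There are at most 19 such terms, each at most $\eta$.

Hence $(\tilde\pi-q)^+(C)\le20\eta$.

Let $\kappa=(1+h/2)/(H-3\eta)\le1-0.49h$. By (3), we have $v_1\le\kappa\tilde\pi$ on $C\setminus Z_1$, and $v_1\le\kappa q$ on each $D_j$. By Lemma 9, $q(Y_1)=1$. So
$$t'_2\le v_1(Z_1)+\kappa(1+20\eta)\le2-0.49h+21\eta\le2-h/3.\qquad∎$$

**Lemma 12.** If the certificate of Lemma 10 has at least 20 safe agents, then $t'_3\le2-h/3$.

*Proof.* Agent 1 is served in the reported profile, although his donors may come from a different certificate. Throughout, $J,C,\omega,\pi$ refer to the certificate of Lemma 10.

Let $(\lambda,Y)$ be $M_3$ for the reported profile, with price $q\ge0.9p'$. Let $G$ be the union of the pieces $Y_1\cap D^1_j$ over the donors $j$ of agent 1. We claim that
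$$v_1(G\setminus Z_1)\le0.8\,q(G)+41\eta. \tag{4}$$

Consider a donor $j\in J$. On $D_j$ we have $v_1\le p'/9\le0.8q$. The rest of $D^1_j$ has $p'$-measure at most $2\eta$, and outside $Z_1$ we have $v_1\le1.01p'$ by (3). These remainders contribute at most $41\eta$ in total.

Consider a donor $j\notin J$, so that $D^1_j\subseteq C$. If $\omega_j>0.71$, then $D^1_j\subseteq W_1\cup W_j$, because all other agents have $\omega_kv'_k\le Hp'/5$ there. This would give $0.71(1-2\eta)\le0.7+\eta$, which is false. Hence $\pi\le0.71p'$ on $D^1_j$. By (3), $v_1\le0.71p'\le0.8q$ on $D^1_j\setminus Z_1$. This proves (4).

The rest of $Y_1\setminus Z_1$ costs at most $b_1-q(G)$. By (3) and Lemma 6(3), its true value is at most $(b_1-q(G)+21\eta)/(H-3\eta)$. Adding (4) and $v_1(Z_1)\le1+\eta/2$, we obtain
$$t'_3\le1+\frac{b_1}{H}-0.19\,q(G)+70\eta .$$

If $b_1\le1$, this is at most $1+1/H+70\eta\le2-h/3$. If $1<b_1\le H$, then Lemma 6(2) gives $q(G)\ge0.9\cdot20\cdot h/10=1.8h$. In that case $t'_3\le2-0.342h+70\eta\le2-h/3$. ∎

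### 5.3 The Bottom Line

Let $\varepsilon=10^{-50}$.

> **The mechanism.** Given the reported profile, output the allocation of $M_1$ with probability $\varepsilon$, of $M_2$ with probability $\varepsilon$, of $M_3$ with probability $\varepsilon\eta/4$, and of $M_0$ otherwise.

**Theorem 2.** Consider any number of agents, with additive utilities over divisible goods or with piecewise constant valuations over a cake. Every outcome of the mechanism is envy-free and efficient, and its incentive ratio is at most $2-10^{-72}$.

*Proof.* Efficiency and envy-freeness follow from Lemma 1, Lemma 4 and Proposition 2.

Let $U$ and $U'$ be the expected true utilities of agent 1 when he is truthful and when he misreports. By Lemma 8, $U\le3$. It thus suffices to show that $2U-U'\ge3\cdot10^{-72}$.

If $\delta>10^{-48}$, then $U\ge1-3\varepsilon$ and $U'\le2-\delta+9\varepsilon$. So $2U-U'\ge\delta-15\varepsilon>10^{-49}$.

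Now let $\delta\le10^{-48}$, and write $d_a=2t_a-t'_a$. Since $d_0=\delta\ge0$,
$$2U-U'\ge\varepsilon\Big(d_1+d_2+\frac\eta4\,d_3\Big).$$
By Lemmas 8 and 9, we have $d_1,d_2\ge-3\xi$ and $d_3\ge-2$. By Lemmas 10, 11 and 12, at least one of the following holds.

- $t_1>1+\eta/2$. Then $d_1\ge\eta-\xi$, and the parenthesis is at least $\eta/2-4\xi$.
- $t'_2\le2-h/3$. Then $d_2\ge h/4$, and the parenthesis is at least $h/4-3\xi-\eta/2$.
- $t'_3\le2-h/3$. Then $d_3\ge h/4$, and the parenthesis is at least $h\eta/16-6\xi$.

Each of these bounds exceeds $5\cdot10^{-22}$. Hence $2U-U'\ge5\cdot10^{-72}$. ∎

## 6 Discussion

The factor 2 has a different status in the two settings that we have studied. With complements it is forced by efficiency and proportionality alone. With additive valuations it is a feature of equal budgets, and it can be lowered without allowing any envy or waste in the allocation that is carried out.

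Our mechanism is efficient in every outcome, but its *expected* allocation need not be efficient. For symmetric mechanisms this cannot be avoided. If the expected allocation is symmetric, proportional and efficient, then Proposition 1(2) applies to it and the ratio tends to 2.

Three questions remain. The optimal ratio for additive valuations lies between $3/2$ and $2-10^{-72}$, and a substantial improvement of the upper bound will probably need more than a small perturbation of the market. We do not know whether an asymmetric deterministic mechanism can get below 2. Finally, we have defined our markets through certificates and a fixed point theorem, and we make no claim about running time. It would be interesting to obtain the same guarantee in polynomial time.
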